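\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathscr F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cond}[1]{\textup{\texttt{(#1)}}}

\title[Physical measures for Lipschitz random maps]{Finitude of physical measures for Lipschitz random maps and dependent noise}
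\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C40, 37H05; Secondary 37A50, 60J05}
\keywords{Palis conjecture; physical measures; random maps; density points; stationary noise}

\begin{document}

\begin{abstract}
We study random compositions of Lipschitz maps of a compact Riemannian manifold whose Lipschitz constants have an integrable logarithm. Suppose that the orbit of each point has, at some time, a law that is not singular with respect to the volume. We prove that there are finitely many physical measures, and that almost every random orbit of every point is distributed according to one of them. The noise may be any totally ergodic stationary process of finite energy. We extend to the same class of noises the theorem of Barrientos, Nakamura, Nakano and Toyokawa on $L^1$-continuous transition densities. The Lipschitz condition is optimal: every weaker modulus of continuity allows infinitely many physical measures, even with independent noise and absolutely continuous transition probabilities. This disproves the assertion that continuity of the maps is sufficient.
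\end{abstract}

\maketitle

\section{Introduction}

Palis conjectured that a typical smooth dynamical system has finitely many attractors, carrying physical measures that describe the time averages of Lebesgue almost every orbit~\cite{Pal}. The problem becomes tractable when the system is driven by sufficiently diffuse noise. Brin and Kifer~\cite{BK} obtained finitude of physical measures for transition probabilities with a continuous density. Ara\'ujo~\cite{Ara} obtained it for random diffeomorphisms that have absolutely continuous transition probabilities and spread every point over a ball of fixed size. Barrientos, Nakamura, Nakano and Toyokawa then showed that it suffices for the transition density to depend continuously, in $L^1$, on the starting point~\cite[Theorem~A]{BNNT}. They also asserted that, for continuous maps, absolute continuity alone is enough~\cite[Remark~1.4]{BNNT}.

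In this paper we find the exact regularity of the maps under which that last assertion is valid. Continuity does not suffice, and neither does any modulus of continuity weaker than the Lipschitz one. For Lipschitz maps finitude holds, and even absolute continuity is unnecessary: the transition probabilities only have to be non-singular. We also remove the independence of the noise, both from this result and from~\cite[Theorem~A]{BNNT}.

The mechanism is geometric. A minimal invariant set $K$ has positive volume, so the noise often sends its points to Lebesgue density points of $K$. Near a density point, the distance to $K$ is negligible compared with the distance to that point, whereas a Lipschitz map expands distances only by a bounded factor. As a result $K$ attracts nearby orbits faster than any exponential, whatever the Lyapunov exponents are, and minimal sets cannot accumulate.

\subsection{Finitude of physical measures}
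Let $(X,d)$ be a compact metric space of diameter at most $1$, with a Borel probability $m$. Let $(T,\mathscr A,p)$ be a probability space, let $f:T\times X\to X$ be measurable, and write $f_t=f(t,\cdot)$. On $\Omega=T^{\mathbb Z}$ we consider the shift $(\sigma\omega)_j=\omega_{j+1}$ and the iterations
\[
f^0_\omega=\mathrm{id},\qquad f^n_\omega=f_{\omega_n}\circ\dots\circ f_{\omega_1}.
\]
The transition probabilities are $P^n(x,A)=p^{\mathbb Z}(\{\omega:f^n_\omega(x)\in A\})$, with $P=P^1$. A probability $\pi$ on $X$ is \emph{stationary} if $\pi P=\pi$. These notions always refer to $p$, but the system may be driven by a more general measure.

\begin{dfn}
For a probability $\PP$ on $\Omega$ and a finite set $I\subset\mathbb Z$, let $\PP_I$ be the law obtained from $\PP$ by replacing the coordinates in $I$ with independent samples of $p$. We call $\PP$ an \emph{admissible noise} if it is $\sigma$-invariant, ergodic for every $\sigma^n$ with $n\ge1$, and equivalent to $\PP_{\{1\}}$.
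\end{dfn}

The last requirement says that the law of one coordinate given all the others is equivalent to $p$. It is a form of the \emph{finite energy} condition of percolation theory~\cite{NS}. Admissible noises include $p^{\mathbb Z}$, stationary Markov chains with a positive transition density with respect to $p$, and Gibbs measures of H\"older potentials on full shifts. They also include any totally ergodic signal in $\mathbb R^k$, for instance a quasi-periodic one, perturbed by independent Gaussian white noise.

The \emph{basin} of a probability $\mu$ on $X$ is
\[
\mathcal B(\mu)=\Big\{(\omega,x):\ \frac1n\sum_{k=0}^{n-1}\delta_{f^k_\omega(x)}\to\mu\ \text{in the weak* topology}\Big\},
\]
and $\mu$ is \emph{physical} if $(\PP\times m)(\mathcal B(\mu))>0$. The next two properties are adapted from~\cite{BNNT}.

\begin{dfn}
We say that \cond{fpm} holds if there are finitely many mutually singular physical measures $\mu_1,\dots,\mu_r$ whose basins cover $\Omega\times X$ up to a $(\PP\times m)$-null set. We say that \cond{FPM} holds if, in addition, each $\mu_i\ll m$ and, for every bounded Borel function $\psi$,
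\begin{equation}\label{eq:FPM}
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\psi(f^k_\omega(x))=\int\psi\,d\mu_i\quad\text{for some $i$}
\end{equation}
at $(\PP\times m)$-almost every $(\omega,x)$.
\end{dfn}

The measure $m$ is \emph{Ahlfors regular} if there are $s>0$ and $C_0\ge1$ such that the open balls satisfy $C_0^{-1}u^s\le m(B(x,u))\le C_0u^s$ for $0<u\le1$. The normalized volume of a compact Riemannian manifold, with or without boundary, is an example. We consider four conditions.
\begin{enumerate}[leftmargin=1.7cm,itemsep=2pt]
\item[\cond{NS}] For each $x\in X$ there is $n\ge1$ such that $P^n(x,\cdot)$ is not singular with respect to $m$.
\item[\cond{TV}] For some $n_0\ge1$, the map $x\mapsto P^{n_0}(x,\cdot)$ is continuous in total variation.
\item[\cond{Lip}] The measure $m$ is Ahlfors regular and each $f_t$ is $L(t)$-Lipschitz, where $L\ge1$ is measurable and $\int\log L(\omega_1)\,d\PP<\infty$.
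\item[\cond{Jac}] For all $t$ and all Borel sets $A$ we have $m(f_t^{-1}A)\le J(t)m(A)$, where $J\ge1$ is measurable and $\int\log J(\omega_1)\,d\PP<\infty$.
\end{enumerate}
A nonempty closed set $K\subset X$ is \emph{invariant} if $f_t(K)\subset K$ for $p$-almost every $t$, and \emph{minimal} if it has no proper invariant subset.

\begin{mainthm}\label{thm:A}
Let $\PP$ be an admissible noise. Assume \cond{NS}, together with either \cond{TV} or \cond{Lip}. Then there are mutually singular ergodic stationary measures $\pi_1,\dots,\pi_r$, not depending on $\PP$, and physical measures $\mu_i\ll\pi_i$ such that
\[
\PP\big(\{\omega:(\omega,x)\in\mathcal B(\mu_1)\cup\dots\cup\mathcal B(\mu_r)\}\big)=1\quad\text{for every }x\in X.
\]
In particular, \cond{fpm} holds. If $\PP=p^{\mathbb Z}$, then $\mu_i=\pi_i$ and there is no other ergodic stationary measure.

Under \cond{Lip}, there are moreover exactly $r$ minimal sets $K_1,\dots,K_r$. They satisfy $\pi_i(K_i)=1$ and $m(K_i)>0$, and for every $x\in X$ and $\PP$-almost every $\omega$ there is $i$ with
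\begin{equation}\label{eq:super}
\lim_{n\to\infty}\frac1n\log\dist(f^n_\omega(x),K_i)=-\infty .
\end{equation}
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\PP$ be an admissible noise. Then \cond{FPM} holds in each of the following cases:
\begin{enumerate}
\item \cond{TV} holds and $P^{n_0}(x,\cdot)\ll m$ for every $x\in X$;
\item \cond{NS}, \cond{Lip} and \cond{Jac} hold.
\end{enumerate}
In the first case, \eqref{eq:FPM} holds $\PP$-almost surely for every $x\in X$.
\end{mainthm}

The following remarks compare these statements with earlier work.

\begin{rem}
Theorem~A of~\cite{BNNT} is Theorem~\ref{thm:B}\,(1) for $\PP=p^{\mathbb Z}$. With independent noise, the results under \cond{TV} belong to the classical theory of Doeblin, and we claim novelty for them only when the noise is dependent. The results under \cond{Lip} appear to be new already for $\PP=p^{\mathbb Z}$. They answer, for Lipschitz maps, the request in~\cite[Question~1]{BNNT} for a condition that is weaker than absolute continuity and gives \cond{fpm}.
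\end{rem}

\begin{rem}
Let the $f_t$ be $C^1$ diffeomorphisms of a compact Riemannian manifold, with $\log^+\|Df_t\|_\infty$ and $\log^+\|Df_t^{-1}\|_\infty$ integrable. Then \cond{Lip} and \cond{Jac} hold, so \cond{NS} alone implies \cond{FPM}. For such families, Ara\'ujo's ball condition can be deleted and his absolute continuity condition can be weakened to \cond{NS}.
\end{rem}

\begin{rem}
Other known criteria for finitude with independent noise use either smoothing or contraction. Tuominen and Tweedie~\cite{TT} assume that the kernel has a continuous component. Bena\"im and Tough~\cite{BT} obtain such components from a submersion hypothesis on the dependence on $t$. Malicet~\cite{Mal} assumes local contraction, which Barrientos and Malicet~\cite{BM} derive for Lipschitz maps from negativity of the Lyapunov exponents. Under \cond{Lip} we assume no continuity of the densities, no regularity in $t$, and nothing about the exponents.
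\end{rem}

\begin{rem}
Theorem~A of~\cite{BNNT} was extended in~\cite{BMNNT} to Markov noise on a compact space, when some iterate of the joint chain on $T\times X$ is strong Feller. That result allows forbidden transitions, which ours does not. Ours needs neither the Markov property nor any regularity of the noise. For non-Markovian noise, Hairer~\cite{Hai} and Kuksin and Shirikyan~\cite{KS1,KS2} give criteria for uniqueness or mixing, based on irreducibility or controllability.
\end{rem}

\subsection{Examples and counterexamples}
Condition \cond{NS} cannot be required merely for $m$-almost every $x$, as shown by an example with infinitely many sinks in~\cite[Section~1.4.2]{BNNT}. The assumptions on the maps are also sharp.

\begin{mainthm}\label{thm:C}
Let $X=[0,1]$ with the Lebesgue measure $m$, and let the noise be independent. For each property below there is a random map that has this property and satisfies $P(x,\cdot)\ll m$ for every $x\in X$.
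\begin{enumerate}
\item Given a nondecreasing $\varpi:(0,1]\to(0,\infty)$ with $\varpi(u)/u\to\infty$ as $u\to0$, we have $|f_t(x)-f_t(y)|\le\varpi(|x-y|)$ for all $t$ and $x\ne y$, and there are infinitely many physical measures.
\item Every $f_t$ is Lipschitz, $\int(\log^+\Lip(f_t))^\alpha\,dp<\infty$ for all $0<\alpha<1$, and there are infinitely many physical measures.
\item Every $f_t$ is $\frac34$-Lipschitz, and \cond{FPM} fails.
\end{enumerate}
\end{mainthm}

The examples satisfy $f_t(0)=f_t(1)$, so they also act on the circle. The third one shows that \cond{Jac} cannot be omitted from Theorem~\ref{thm:B}\,(2).

\begin{rem}
Theorem~\ref{thm:C} contradicts Remark~1.4\,(i) and the last sentence of the abstract of~\cite{BNNT}. Both rest on~\cite[Theorem~2.6]{BNNT}, which states that a Feller kernel with absolutely continuous transition probabilities is strong Feller. Its proof uses that the boundary of a countable union lies in the union of the boundaries, which is false. Theorems~A--E of that paper do not rely on this statement. (We use the numbering of the arXiv version.)
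\end{rem}

Finally, the conditioning in the definition of admissible noise has to be two-sided. The following is a continuous version of an example of Hairer~\cite[Section~2.2]{Hai}.

\begin{prop}\label{prop:noise}
Let $X=T=\mathbb R/\mathbb Z$, let $p=m$ be the Lebesgue measure, and let $f_t(x)=x+t$. There is a stationary $1$-dependent noise with no physical measure, for which the law of $\omega_1$ given the past, and its law given the future, have densities between $\frac12$ and $\frac32$.
\end{prop}

Here all four conditions hold, and the annealed Perron--Frobenius operator is a compact convolution operator. So the characterization of \cond{FPM} by mean constrictivity in~\cite[Theorem~C]{BNNT} does not extend to arbitrary stationary noise; compare~\cite[Question~2]{BNNT}.

\subsection{Questions}
The maps in Theorem~\ref{thm:C} are not invertible. For circle homeomorphisms and independent noise, \cond{NS} excludes finite orbits when $m$ is the Lebesgue measure, and finitude follows from~\cite{Mal}.

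\begin{question}
In dimension at least two, can a random homeomorphism with absolutely continuous transition probabilities have infinitely many physical measures?
\end{question}

\subsection{Organization of the paper}
Section~\ref{s:noise} contains three lemmas on admissible noise. Section~\ref{s:doeblin} treats kernels satisfying Doeblin's condition, which settles the case \cond{TV}. Theorems~\ref{thm:A} and~\ref{thm:B} are completed in Sections~\ref{s:lip} and~\ref{s:jac}. The examples are constructed in Section~\ref{s:ex}.

\section{Resampling the noise}\label{s:noise}

In Sections~\ref{s:noise}--\ref{s:jac}, $\PP$ is an admissible noise and $\EE$ is its expectation. Let $\FF_k$ be the $\sigma$-field generated by the $\omega_j$ with $j\le k$. An \emph{initial condition} is an $\FF_0$-measurable map $\xi:\Omega\to X$, and its orbit is $X_n=f^n_\omega(\xi(\omega))$. By stationarity, a statement about initial conditions can be applied at time $k$ to any $\FF_k$-measurable point.

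Write $\omega^+=(\omega_j)_{j\ge1}\in\Omega^+$, let $\PP^+$ be its law, and consider the skew-product
\[
F:\Omega^+\times X\to\Omega^+\times X,\qquad F(\omega^+,x)=((\sigma\omega)^+,f_{\omega_1}(x)).
\]
For a measurable set $A\subset\Omega^+\times X$ put
\[
A_\omega=\{x:(\omega^+,x)\in A\},\qquad A[\xi]=\{\omega:\xi(\omega)\in A_\omega\}.
\]
We call $A$ \emph{$F$-invariant} if $F^{-1}A=A$. In that case $A[\xi]=\{X_n\in A_{\sigma^n\omega}\}$ for every $n$.

Let $I=\{k+1,\dots,k+N\}$. The measures $\PP$ and $\PP_I$ agree on events that do not involve the coordinates in $I$. Under $\PP_I$, given the other coordinates, $X_{k+N}$ has law $P^N(X_k,\cdot)$ when $k\ge0$. Resampling a coordinate preserves equivalence of measures, so $\PP_I$ is equivalent to $\PP$ by induction on $N$. Two consequences will be used often. First, the law of $(\omega_1,\dots,\omega_N)$ is equivalent to $p^N$. Second, if $P(y,C')=1$ for all $y\in C$, then $X_k\in C$ implies $X_{k+1}\in C'$ almost surely.

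\begin{lem}\label{lem:approx}
Let $N\ge1$ and $\eps>0$, and write $I=\{k+1,\dots,k+N\}$.
\begin{enumerate}
\item There is $\eta>0$ such that, for all $k$ and all events $E$, $\PP(E)<\eta$ implies $\PP_I(E)<\eps$, and $\PP_I(E)\ge\eps$ implies $\PP(E)\ge\eta$.
\item For every event $E$ there are $k\ge0$ and $D\in\FF_k$ with $\PP(D\triangle E)<\eps$ and $\PP_I(D\triangle E)<\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
The two implications in (1) are contrapositives. They follow from $\PP_I\ll\PP$ for $k=0$, and from shift invariance for the other $k$. Item (2) follows from (1), because $\bigcup_k\FF_k$ is a generating algebra.
\end{proof}

\begin{lem}\label{lem:freq}
Let $N\ge1$ and $c>0$. There are $\gamma>0$ and $\FF_0$-measurable random variables $\Delta_R$, tending to $0$ in $L^1$ as $R\to\infty$, with the following property. Suppose that the events $G_k\in\FF_{(k+1)N}$, $k\ge0$, satisfy
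\[
\PP_{\{kN+1,\dots,(k+1)N\}}(G_k\mid\FF_{kN})\ge c,
\]
and let $Z_n=\sum_{k<n}1_{G_k}$. Then
\[
\PP(Z_n<\gamma n-R\text{ for some }n\mid\FF_0)\le\Delta_R .
\]
In particular, $\liminf Z_n/n\ge\gamma$ almost surely.
\end{lem}

\begin{proof}
Let $I=\{1,\dots,N\}$, and let $q>0$ be the density of $\PP$ with respect to $\PP_I$ on $\FF_N$. Choose $v>0$ so that $H=\{\PP_I(q<v\mid\FF_0)\le c/2\}$ has probability greater than $\frac12$, and put $\gamma=vc/8$. The two measures agree on $\FF_0$, so $\PP(G_0\mid\FF_0)$ is the $\PP_I$-conditional expectation of $q1_{G_0}$. It is therefore at least $vc/2$ on $H$. By stationarity,
\[
\PP(G_k\mid\FF_{kN})\ge4\gamma\,1_H(\sigma^{kN}\omega).
\]
Let $\Gamma_R$ be the event that $4\gamma\sum_{k<n}1_H(\sigma^{kN}\omega)\ge2\gamma n-R/2$ for all $n$. Birkhoff's theorem for $\sigma^N$ gives $\PP(\Gamma_R)\to1$.

The martingale $W_n=Z_n-\sum_{k<n}\PP(G_k\mid\FF_{kN})$ has increments bounded by $1$. On $\Gamma_R$, the inequality $Z_n<\gamma n-R$ forces $W_n<-\gamma n-R/2$. By Azuma's inequality, the latter has conditional probability at most $e^{-\gamma^2n/2-\gamma R/2}$ given $\FF_0$. We may thus take
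\[
\Delta_R=\PP(\Gamma_R^c\mid\FF_0)+e^{-\gamma R/2}\sum_{n\ge1}e^{-\gamma^2n/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:01}
Let $A$ be $F$-invariant. Suppose that for each $\eta>0$ there are a Borel set $U\subset X$, an event $\Gamma\in\FF_0$ and $N\ge1$ such that
\begin{enumerate}
\item $\PP(\Gamma)>1-\eta$ and $c:=\inf_{x\in X}P^N(x,U)>0$;
\item for every initial condition $\xi$, $\PP(A[\xi]\mid\FF_0)\ge\frac12$ on $\Gamma\cap\{\xi\in U\}$.
\end{enumerate}
Then $\PP(A[\xi])=1$ for every initial condition $\xi$.
\end{lem}

\begin{proof}
Suppose that $\beta=1-\PP(A[\xi])>0$, and take $U,\Gamma,N,c$ for $\eta=\beta/4$. Lemma~\ref{lem:approx}, applied to the complement of $A[\xi]$, gives $k$ and $D\in\FF_k$ with
\[
\PP(D)>\beta/2,\qquad \PP_I(D\cap A[\xi])<c\beta/8,\qquad I=\{k+1,\dots,k+N\}.
\]
For $b\in T^N$, the point $\xi_b=f_{b_N}\circ\dots\circ f_{b_1}(X_k)$ is $\FF_k$-measurable. Let $D'=D\cap\sigma^{-(k+N)}\Gamma\in\FF_{k+N}$, so that $\PP(D')>\beta/4$. Using (2) at time $k+N$, we get
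\begin{align*}
\PP_I(D\cap A[\xi])&=\int\PP\big(D\cap\{\xi_b\in A_{\sigma^{k+N}\omega}\}\big)\,dp^N(b)\\
&\ge\frac12\int\PP\big(D'\cap\{\xi_b\in U\}\big)\,dp^N(b)
=\frac12\,\EE\big[1_{D'}P^N(X_k,U)\big]\ge\frac{c\beta}8 .
\end{align*}
This is a contradiction.
\end{proof}

\section{Doeblin's condition: proof of Theorems~\ref{thm:A} and~\ref{thm:B} under \cond{TV}}\label{s:doeblin}

The kernel $P$ satisfies \emph{Doeblin's condition} if there are a finite measure $\nu$, an integer $N\ge1$ and $\eps>0$ such that $P^N(x,A)\le1-\eps$ for all $x$ whenever $\nu(A)\le\eps$. We write $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$. We use two published results.

\begin{thm}[Doeblin; see {\cite[Chapter~V, \S5]{Doob}}]\label{thm:doeblin}
Under Doeblin's condition there are disjoint Borel sets $E_1,\dots,E_r$ such that $\inf_xP^n(x,\bigcup_iE_i)\to1$. Each $E_i$ is a disjoint union of Borel sets $C_{i,j}$, $j\in\mathbb Z/\ell_i\mathbb Z$, carrying probabilities $\pi_{i,j}$, with
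\[
P(y,C_{i,j+1})=1\ \text{ for }y\in C_{i,j},\qquad\sup_{y\in C_{i,j}}\|P^n(y,\cdot)-\pi_{i,j+n}\|\to0 .
\]
The ergodic stationary measures are the averages $\pi_i=\ell_i^{-1}\sum_j\pi_{i,j}$.
\end{thm}

\begin{thm}[Straube~\cite{Str}; see also {\cite[Theorem~E]{BNNT}}]\label{thm:straube}
Let $g$ be a nonsingular map of a probability space $(Y,\nu)$. Suppose there are $\delta>0$ and $\alpha<1$ such that $\nu(A)<\delta$ implies $\nu(g^{-n}A)\le\alpha$ for all $n\ge0$. Then $g$ has an invariant probability that is absolutely continuous with respect to $\nu$.
\end{thm}

\begin{prop}\label{prop:class}
Assume Doeblin's condition and fix $i$. There is an ergodic $F$-invariant probability $\bar\mu_i\ll\PP^+\times\pi_i$ whose marginal $\mu_i$ on $X$ has the following property. For every bounded Borel function $\psi$ and every initial condition $\xi$,
\[
\frac1n\sum_{k<n}\psi(X_k)\to\int\psi\,d\mu_i\quad\text{almost surely on }\{\xi\in E_i\}.
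\]
If $\PP=p^{\mathbb Z}$, then $\mu_i=\pi_i$.
\end{prop}

\begin{proof}
We drop the index $i$ and put $\bar\pi=\PP^+\times\pi$. Fix $N$ such that $\|P^N(y,\cdot)-\pi_{j+N}\|\le\frac14$ for all $j$ and all $y\in C_j$.

\emph{Step 1: existence.} Since $\pi$ is stationary, the image of $\PP_{\{1\}}\times\pi$ under $(\omega,y)\mapsto F(\omega^+,y)$ is $\bar\pi$. As $\PP$ and $\PP_{\{1\}}$ are equivalent, $F$ is nonsingular for $\bar\pi$.

Let $\bar\pi(A)<1/(4\ell)$, $y\in E$, $n\ge N$ and $I=\{n-N+1,\dots,n\}$. Since $\pi_j\le\ell\pi$,
\[
\PP_I\big(f^n_\omega(y)\in A_{\sigma^n\omega}\big)=\EE\big[P^N(f^{n-N}_\omega(y),A_{\sigma^n\omega})\big]\le\tfrac14+\ell\,\bar\pi(A)\le\tfrac12 .
\]
By Lemma~\ref{lem:approx}, the complementary event has $\PP$-probability at least some $\eta>0$ that does not depend on $A$, $y$ or $n$. Integrating in $y$ gives $\bar\pi(F^{-n}A)\le1-\eta$. For the finitely many $n<N$, nonsingularity gives $\bar\pi(F^{-n}A)\le\frac12$ once $\bar\pi(A)$ is small enough. Theorem~\ref{thm:straube} provides an invariant probability $\bar\mu\ll\bar\pi$. If $\PP=p^{\mathbb Z}$, we take $\bar\mu=\bar\pi$, which is invariant.

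\emph{Step 2: loss of memory.} Let $A$ be $F$-invariant, and let $\xi,\xi'$ be initial conditions with values in the same $C_j$. We claim that $\PP(A[\xi]\setminus A[\xi'])=0$.

Given $\eps>0$, take $k$, $D$ and $I=\{k+1,\dots,k+N\}$ from Lemma~\ref{lem:approx} for this event. The points $X_k$ and $X'_k$ of the two orbits lie almost surely in the same set $C_{j+k}$. Conditioning on the coordinates outside $I$, we obtain
\begin{align*}
\PP(D)-2\eps&\le\PP_I(D\cap A[\xi])-\PP_I(D\cap A[\xi'])\\
&=\EE\Big[1_D\big(P^N(X_k,A_{\sigma^{k+N}\omega})-P^N(X'_k,A_{\sigma^{k+N}\omega})\big)\Big]\le\tfrac12\PP(D).
\end{align*}
Hence $\PP(D)\le4\eps$ and $\PP(A[\xi]\setminus A[\xi'])\le5\eps$, which proves the claim.

\emph{Step 3: conclusion.} By Step~2, the indicator of $A[\xi]$ is almost surely the same function $a_j$ for all $\xi$ with values in $C_j$. For $y\in C_j$, apply this at time $1$ to the point $f_{\omega_1}(y)\in C_{j+1}$. Invariance of $A$ gives $a_j=a_{j+1}\circ\sigma$. Thus $a_j$ is $\sigma^\ell$-invariant, and all the $a_j$ equal one constant $a\in\{0,1\}$. Therefore $1_{A[\xi]}=a$ almost surely on $\{\xi\in E\}$, for every $\xi$.

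Constant initial conditions give $\bar\pi(A)=a$, and so $\bar\mu(A)=a$. Hence $\bar\mu$ is ergodic. Finally, let $A$ be the set where the time averages of $\psi$ converge to $\int\psi\,d\mu$. Birkhoff's theorem gives $\bar\mu(A)=1$, so $a=1$.
\end{proof}

\begin{cor}\label{cor:doeblin}
Assume Doeblin's condition. Let $\mathcal S$ be a countable family of bounded Borel functions and let $\xi$ be an initial condition. Almost surely, there is $i$ such that $\frac1n\sum_{k<n}\psi(X_k)\to\int\psi\,d\mu_i$ for all $\psi\in\mathcal S$.
\end{cor}

\begin{proof}
The set of points of $\Omega^+\times X$ with this property is $F$-invariant. Apply Lemma~\ref{lem:01} with $U=\bigcup_iE_i$ and $\Gamma=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} under \cond{TV}, and of Theorem~\ref{thm:B}\,(1)]
The family of measures $P^{n_0}(x,\cdot)$ is compact in total variation. Cover it by finitely many balls of radius $\frac14$ centered at probabilities, and let $\nu$ be the sum of the centers. Then $P^{n_0}(x,A)\le\frac14+\nu(A)$, which gives Doeblin's condition.

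Apply Corollary~\ref{cor:doeblin} with $\xi=x$ and a family $\mathcal S$ containing a dense subset of $C(X)$. This gives the statement on the basins. Adding a given $\psi$ to $\mathcal S$ gives~\eqref{eq:FPM}. For $y\in E_i$, every $P^n(y,\cdot)$ is carried by $E_i$, so $m(E_i)>0$ by \cond{NS}. Proposition~\ref{prop:class} then shows that $\mu_i$ is physical. In the setting of Theorem~\ref{thm:B}\,(1), \cond{NS} holds and $\mu_i\ll\pi_i=\pi_iP^{n_0}\ll m$.
\end{proof}

\section{Density points and attraction: proof of Theorem~\ref{thm:A} under \cond{Lip}}\label{s:lip}

In this section and the next we assume \cond{NS} and \cond{Lip}. The maps are continuous, so $x\mapsto P^n(x,U)$ is lower semicontinuous for every open set $U$. By separability, a nonempty closed set $K$ is invariant if and only if $P(y,K)=1$ for all $y\in K$. By Zorn's lemma, every invariant set contains a minimal one. When a minimal set $K$ is fixed, we discard a null set of parameters and assume that $f_t(K)\subset K$ for all $t$.

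\subsection{Minimal sets}
We say that $x$ \emph{reaches} an open set $U$ if $P^k(x,U)>0$ for some $k\ge0$. The points that do not reach $U$ form a closed set disjoint from $U$, which is invariant unless it is empty. Consequently:
\begin{enumerate}[label=(R\arabic*),leftmargin=1.4cm]
\item if $U$ meets a minimal set $K$, then every point of $K$ reaches $U$;
\item if $U$ meets every minimal set, then every point of $X$ reaches $U$.
\end{enumerate}

\begin{lem}\label{lem:baire}
Let $K$ be minimal. There are $N\ge1$, $c>0$ and $\delta_0>0$ such that each $y\in K$ admits $j\in\{1,\dots,N\}$ with
\[
P^j(y,K\setminus A)\ge c\quad\text{for every Borel set $A$ with }m(A)<\delta_0 .
\]
In particular, $m(K)>0$.
\end{lem}

\begin{proof}
For $n,l\ge1$, let $K_{n,l}$ be the set of $y\in K$ such that $P^n(y,U)\le1-1/l$ for every open $U$ with $m(U)<1/l$. It is closed, by lower semicontinuity. By outer regularity of $m$, the same inequality holds for Borel sets in place of $U$.

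If $P^n(y,\cdot)$ has a nonzero absolutely continuous part, then $y\in K_{n,l}$ for large $l$. So these sets cover $K$, by \cond{NS}. By Baire's theorem, some $K_{n,l}$ contains a nonempty set $W\cap K$ with $W$ open.

By (R1), lower semicontinuity and compactness, there are $k_0$ and $c_0>0$ such that each $y\in K$ has $P^k(y,W)\ge c_0$ for some $k\le k_0$. Then $P^{k+n}(y,K\setminus A)\ge c_0/l$ whenever $m(A)<1/l$.
\end{proof}

\begin{prop}\label{prop:onK}
A minimal set $K$ carries a unique stationary probability $\pi_K$. There is a probability $\mu_K\ll\pi_K$, equal to $\pi_K$ if $\PP=p^{\mathbb Z}$, such that for every bounded Borel function $\psi$ and every initial condition $\xi$,
\[
\frac1n\sum_{k<n}\psi(X_k)\to\int\psi\,d\mu_K\quad\text{almost surely on }\{\xi\in K\}.
\]
\end{prop}

\begin{proof}
Let $\nu=\sum_{k<N}(m|_K)P^k$, and let $A\subset K$ satisfy $\nu(A)<\delta_0/2$. Given $y\in K$, take $j$ from Lemma~\ref{lem:baire}. By Markov's inequality, the set $A'=\{z\in K:P^{N-j}(z,A)>\frac12\}$ has $m(A')<\delta_0$. Hence $P^N(y,A)\le1-c/2$. So the restriction of $P$ to $K$ satisfies Doeblin's condition.

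Let $\phi\in C(K)$. By Theorem~\ref{thm:doeblin}, the averages $\frac1n\sum_{k<n}P^k\phi$ converge uniformly on $K$. The limit $h$ is continuous and satisfies $Ph=h$. The set where $h$ is maximal is invariant, so $h$ is constant. On the other hand, $h=\int\phi\,d\pi_i$ on $E_i$. Since $\phi$ is arbitrary, there is only one set $E_i$. Now apply Corollary~\ref{cor:doeblin} with $K$ in place of $X$.
\end{proof}

\subsection{Minimal sets attract}\label{ss:attract}
Fix a minimal set $K$, with $N,c,\delta_0$ from Lemma~\ref{lem:baire}. Let $\gamma$ and $\Delta_R$ be given by Lemma~\ref{lem:freq} for these $N$ and $c$. Fix also a Borel map $\kappa:X\to K$ with $d(x,\kappa(x))=\dist(x,K)$.

For $0<\eps<1$ and $\rho>0$, consider the closed set
\[
K(\eps,\rho)=\big\{y\in K:\ m(B(y,u)\setminus K)\le\eps u^s\ \text{for all }0<u\le\rho\big\}.
\]
An Ahlfors regular measure is doubling, so Lebesgue's density theorem holds for $m$~\cite[Theorem~1.8]{Hei}. For each $\eps$ we can therefore fix $\rho=\rho(\eps)$ with $m(K\setminus K(\eps,\rho))<\delta_0$. It is essential that $N$, $c$ and $\gamma$ do not depend on $\eps$.

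Put $\theta=2(C_0\eps)^{1/s}$. Then
\begin{equation}\label{eq:porous}
\dist(z,K)\le\theta\,d(z,y)\quad\text{whenever $y\in K(\eps,\rho)$ and $d(z,y)\le\rho/2$}.
\end{equation}
Indeed, let $u=d(z,y)$ and $h=\dist(z,K)\le u$, and assume $h>0$. Then $B(z,h)\subset B(y,2u)\setminus K$, so $C_0^{-1}h^s\le\eps(2u)^s$.

Given an initial condition $\xi$, we cut its orbit into blocks of length $N$ and set
\[
d_k=\dist(X_{kN},K),\qquad L_k=\prod_{i=kN+1}^{(k+1)N}L(\omega_i),\qquad S_k=\sum_{l<k}\log L_l .
\]
We also define
\[
G_k=\big\{f^j_{\sigma^{kN}\omega}(\kappa(X_{kN}))\in K(\eps,\rho)\ \text{for some }1\le j\le N\big\},\qquad Z_n=\sum_{k<n}1_{G_k}.
\]
The point $\kappa(X_{kN})$ is $\FF_{kN}$-measurable. By Lemma~\ref{lem:baire}, the events $G_k$ thus satisfy the hypothesis of Lemma~\ref{lem:freq}.

Compare the orbit of $X_{kN}$ with that of $\kappa(X_{kN})$, which stays in $K$. This gives
\begin{equation}\label{eq:block}
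\begin{aligned}
\dist(X_n,K)&\le L_kd_k&&\text{for }kN\le n\le(k+1)N,\\
d_{k+1}&\le\theta L_kd_k&&\text{if $G_k$ occurs and }L_kd_k\le\rho/2 .
\end{aligned}
\end{equation}
For the second line, use~\eqref{eq:porous} at the time $j$ given by $G_k$. Then note that each remaining map $f_t$ of the block multiplies the distance to $K$ by at most $L(t)$.

\begin{prop}\label{prop:local}
Let $K$ be minimal, $a>0$ and $0<\eta<1$. There are $\delta>0$ and $\Gamma\in\FF_0$ with $\PP(\Gamma)>1-\eta$ such that, for every initial condition $\xi$,
\[
\PP\big(\dist(X_n,K)<\eta e^{-an}\text{ for all }n\ge0\ \big|\ \FF_0\big)\ge\tfrac12\quad\text{on }\Gamma\cap\{\dist(\xi,K)<\delta\}.
\]
\end{prop}

\begin{proof}
Fix $\lambda>\EE\log L_0$. Choose $\eps$ so small that $\theta<1$ and $\theta^\gamma e^\lambda\le e^{-aN}$. Let $\Lambda_R$ be the event that $S_{k+1}\le\lambda k+R$ for all $k\ge0$. By Birkhoff's theorem, $\PP(\Lambda_R)\to1$. Fix $R$ so that
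\[
\Gamma=\big\{\Delta_R+\PP(\Lambda_R^c\mid\FF_0)\le\tfrac12\big\}
\]
has probability greater than $1-\eta$. Then fix $\delta$ with $\delta(e/\theta)^Re^{aN}\le\min\{\rho/2,\eta\}$. None of these choices depends on $\xi$.

On $\Gamma$, with conditional probability at least $\frac12$, the event $\Lambda_R$ occurs and $Z_k\ge\gamma k-R$ for all $k$. Suppose that this happens and that $d_0<\delta$. Then, for all $k\ge0$,
\[
d_0\,\theta^{Z_k}e^{S_{k+1}}\le d_0(e/\theta)^R(\theta^\gamma e^\lambda)^k<\min\{\rho/2,\eta\}\,e^{-aN(k+1)} .
\]
It follows by induction that $d_k\le d_0\theta^{Z_k}e^{S_k}$. Indeed, this bound gives $L_kd_k\le\rho/2$, and then~\eqref{eq:block} gives the bound for $k+1$. The first line of~\eqref{eq:block} now yields $\dist(X_n,K)<\eta e^{-an}$ for all $n$.
\end{proof}

\begin{prop}\label{prop:global}
There are finitely many minimal sets $K_1,\dots,K_r$. For every $x\in X$ and almost every $\omega$, \eqref{eq:super} holds for some $i$.
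\end{prop}

\begin{proof}
Distinct minimal sets are disjoint. By Proposition~\ref{prop:local}, each minimal set $K$ has an open neighborhood $U_K$ from every point of which the orbit converges to $K$ with positive probability. So $U_K$ meets no other minimal set. The set $O_K$ of points that reach $U_K$ is open, and it meets no other minimal set either. By (R2), the sets $O_K$ cover $X$. A finite subcover must include every $O_K$, so there are finitely many minimal sets.

Fix $a>0$. Let $A$ be the $F$-invariant set of $(\omega^+,x)$ such that
\[
\limsup_{n\to\infty}\frac1n\log\dist(f^n_\omega(x),K_i)\le-a\quad\text{for some }i .
\]
Given $0<\eta<1$, apply Proposition~\ref{prop:local} to each $K_i$ with $\eta/r$. Let $\Gamma$ be the intersection of the resulting events, let $\delta$ be the least of the resulting radii, and let $U$ be the open $\delta$-neighborhood of $\bigcup_iK_i$. Then hypothesis (2) of Lemma~\ref{lem:01} holds, and $\PP(\Gamma)>1-\eta$.

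A second application of Proposition~\ref{prop:local} gives an open neighborhood $U'$ of $\bigcup_iK_i$ from whose points the orbit stays in $U$ forever with positive probability. Hence $P^n(z,U)>0$ for all $z\in U'$ and all $n$. By (R2) and compactness, there is $N'\ge1$ such that every $x$ satisfies $P^k(x,U')>0$ for some $k\le N'$. Thus $P^{N'}(\cdot,U)$ is positive, and it is bounded away from zero by lower semicontinuity.

Lemma~\ref{lem:01} gives $\PP(A[x])=1$ for every $x$. Now let $a\to\infty$ along the integers.
\end{proof}

\subsection{Time averages}
An orbit attracted to $K$ may never enter $K$, so Proposition~\ref{prop:onK} is not enough. We combine Breiman's martingale argument~\cite{Bre} with the usual device of adding the past of the noise to the state~\cite{Hai,KS1}.

\begin{prop}\label{prop:averages}
Let $K$ be minimal and $x\in X$. Then $(\omega,x)\in\mathcal B(\mu_K)$ for almost every $\omega$ such that $\dist(f^n_\omega(x),K)\to0$.
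\end{prop}

\begin{proof}
Let $q(\omega,t)$ be the conditional density of $\omega_1$ given $\FF_0$, with respect to $p$. Consider bounded functions $\Phi(\omega,y)$ that are $\FF_0$-measurable in $\omega$ and continuous in $y$. This class is preserved by the operator
\[
Q\Phi(\omega,y)=\int\Phi(\omega*t,f_t(y))\,q(\omega,t)\,dp(t),
\]
where $\omega*t$ has past $(\dots,\omega_{-1},\omega_0,t)$. For any initial condition,
\begin{equation}\label{eq:Q}
Q\Phi(\sigma^k\omega,X_k)=\EE\big[\Phi(\sigma^{k+1}\omega,X_{k+1})\mid\FF_k\big].
\end{equation}
Fix $\phi\in C(X)$. Put $h_n=\frac1n\sum_{k<n}Q^k\phi$ and $M_n(\omega)=\max_{y\in K}h_n(\omega,y)$.

\emph{Step 1: $\liminf_n\EE M_n\le\int\phi\,d\mu_K$.} Choose initial conditions $\xi_n$ with values in $K$ such that $h_n(\omega,\xi_n(\omega))\ge M_n(\omega)-1/n$. Define
\[
\tau_n(\Phi)=\frac1n\sum_{k<n}\EE\big[Q^k\Phi(\omega,\xi_n(\omega))\big].
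\]
By~\eqref{eq:Q} and stationarity, these extend to positive functionals of norm one on $L^1(\Omega,\FF_0,\PP;C(K))$, and $\tau_n(\Phi)=\EE\Phi$ when $\Phi$ does not depend on $y$. Let $\tau$ be a weak* cluster point. It has the same properties, so
\[
\tau(\Phi)=\EE\int\Phi(\omega,y)\,d\tau_\omega(y)
\]
for an $\FF_0$-measurable family of probabilities $\tau_\omega$ on $K$; see~\cite[Section~1.5]{Arn}. Moreover, $\tau(\phi)\ge\liminf_n\EE M_n$. Since $|\tau_n(Q\Phi-\Phi)|\le2\|\Phi\|_\infty/n$, we also have $\tau(Q\Phi)=\tau(\Phi)$.

Represent $\tau_\omega$ as the law of $\xi^z(\omega)\in K$, where $z$ is uniform in $[0,1]$, each $\xi^z$ is an initial condition, and the dependence on $(z,\omega)$ is measurable. By~\eqref{eq:Q},
\[
\tau(\phi)=\tau(h_n)=\int_0^1\EE\Big[\frac1n\sum_{k<n}\phi\big(f^k_\omega(\xi^z(\omega))\big)\Big]\,dz .
\]
By Proposition~\ref{prop:onK} and dominated convergence, the right side tends to $\int\phi\,d\mu_K$.

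\emph{Step 2: the orbit of $x$.} By~\eqref{eq:Q} and the strong law for bounded martingale differences, the time averages of $\Phi$ and of $Q\Phi$ along $(\sigma^k\omega,X_k)$ differ by $o(1)$ almost surely. Hence, for fixed $n$, so do those of $\phi$ and $h_n$.

Let $M_{n,\delta}(\omega)$ be the maximum of $h_n(\omega,\cdot)$ on the closed $\delta$-neighborhood of $K$. By Birkhoff's theorem, almost surely on the event $\{\dist(X_k,K)\to0\}$,
\[
\limsup_{l\to\infty}\frac1l\sum_{k<l}\phi(X_k)\le\lim_{l\to\infty}\frac1l\sum_{k<l}M_{n,\delta}(\sigma^k\omega)=\EE M_{n,\delta}.
\]
As $\delta\to0$, the right side decreases to $\EE M_n$. By Step~1, the left side is therefore at most $\int\phi\,d\mu_K$. Apply this to $\pm\phi$, for $\phi$ in a countable dense subset of $C(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} under \cond{Lip}]
Take $\pi_i=\pi_{K_i}$ and $\mu_i=\mu_{K_i}$. Each $\pi_i$ is ergodic because it is the only stationary probability on $K_i$. Propositions~\ref{prop:global} and~\ref{prop:averages} give~\eqref{eq:super} and the statement on the basins. Since $m(K_i)>0$, Proposition~\ref{prop:onK} shows that $\mu_i$ is physical.

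If $\PP=p^{\mathbb Z}$ and $\pi$ is an ergodic stationary measure, Birkhoff's theorem gives a point $x$ with $(\omega,x)\in\mathcal B(\pi)$ almost surely. So $\pi$ is one of the $\mu_i$.
\end{proof}

\section{Absorption by minimal sets: proof of Theorem~\ref{thm:B}\,(2)}\label{s:jac}

We keep the notation of Section~\ref{ss:attract}. We will show that the orbits that approach $K$ without entering it occupy, at time $n$, a superexponentially small volume. Condition \cond{Jac} then forces them to start from a null set.

For $Y\subset X$, define the open set
\[
Y^*=\bigcup_{x\in Y\setminus K}B(x,\dist(x,K)),
\]
so that $Y\setminus K\subset Y^*\subset X\setminus K$. Put $C_1=6^sC_0^2$.

\begin{lem}\label{lem:volume}
Let $g:X\to X$ be $\Lambda$-Lipschitz, with $\Lambda\ge1$ and $g(K)\subset K$. Then
\[
m(g(Y)^*)\le C_1\Lambda^s\,m(Y^*).
\]
Suppose also that $g(\kappa(x))\in K(\eps,\rho)$ and $6\Lambda\dist(x,K)\le\rho$ for all $x\in Y$. Then
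\[
m(g(Y)^*)\le\eps\,C_1\Lambda^s\,m(Y^*).
\]
\end{lem}

\begin{proof}
Write $u_x=\dist(x,K)$. The basic covering lemma~\cite[Theorem~1.2]{Hei} gives countably many points $x_i\in Y\setminus K$ with the following properties. The balls $B(x_i,u_i)$, where $u_i=u_{x_i}$, are disjoint. Each ball $B(x,u_x)$ with $x\in Y\setminus K$ meets one of them for which $u_i\ge u_x/2$. In particular, $\sum_iu_i^s\le C_0m(Y^*)$.

For such $x$ and $i$, we have $d(x,\kappa(x_i))\le4u_i$ and $u_{g(x)}\le\Lambda u_x\le2\Lambda u_i$. Hence
\[
g(Y)^*\subset\bigcup_iB\big(g(\kappa(x_i)),6\Lambda u_i\big)\setminus K .
\]
The $i$-th set on the right has measure at most $C_0(6\Lambda u_i)^s$. Under the additional hypothesis, its measure is at most $\eps(6\Lambda u_i)^s$. Summing over $i$ gives both estimates.
\end{proof}

\begin{prop}\label{prop:absorb}
Assume also \cond{Jac}. For $(\PP\times m)$-almost every $(\omega,x)$, there is $n$ such that $f^n_\omega(x)\in\bigcup_iK_i$.
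\end{prop}

\begin{proof}
Fix $K=K_i$. Let $\Sigma$ be the set of $(\omega,x)$ that satisfy~\eqref{eq:super} for this $i$ and whose orbit never enters $K$. By Proposition~\ref{prop:global}, it suffices to show that $\Sigma$ is null. Choose $\eps$ so small that
\begin{equation}\label{eq:eps}
\chi:=\log\big((N+1)C_1^2\big)+N\,\EE\big[s\log L(\omega_1)+\log J(\omega_1)\big]+\frac\gamma2\log\eps<0 .
\end{equation}
Take $\xi=x$. Let $j_k(\omega,x)$ be the least $j$ in the definition of $G_k$, and let $j_k=0$ if $G_k$ fails.

By Lemma~\ref{lem:freq} and Fubini's theorem, almost every $\omega$ satisfies $\liminf Z_n/n\ge\gamma$ for $m$-almost every $x$. Fix such an $\omega$, for which the Birkhoff averages of $\log L$ and $\log J$ also converge to their means. Then $\log L_k=o(k)$, so $L_kd_k\to0$ whenever $(\omega,x)\in\Sigma$.

For $n>k_0$, let $\Sigma(k_0,n)$ be the set of $x$ such that
\begin{itemize}
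\item $(\omega,x)\in\Sigma$, and $6L_kd_k\le\rho$ for all $k\ge k_0$;
\item at least $\gamma n/2$ of the numbers $j_{k_0},\dots,j_{n-1}$ are nonzero.
\end{itemize}
For $m$-almost every $x$ with $(\omega,x)\in\Sigma$, there is $k_0$ such that $x\in\Sigma(k_0,n)$ for all large $n$. By Fatou's lemma, it is enough to prove that $m(\Sigma(k_0,n))\to0$ for each $k_0$.

Split $\Sigma(k_0,n)$ into at most $(N+1)^n$ pieces according to the values of $j_{k_0},\dots,j_{n-1}$. Let $Y$ be one piece, and let $Y_k=f^{kN}_\omega(Y)$ for $k_0\le k\le n$. If $j_k=0$, the first part of Lemma~\ref{lem:volume} gives
\[
m(Y_{k+1}^*)\le C_1L_k^s\,m(Y_k^*).
\]
If $j_k\ge1$, apply the second part to the composition of the first $j_k$ maps of the block, and the first part to the composition of the others. This gives
\[
m(Y_{k+1}^*)\le\eps\,C_1^2L_k^s\,m(Y_k^*).
\]
Therefore $m(Y_n^*)\le C_1^{2n}\eps^{\gamma n/2}e^{sS_n}$.

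The set $Y_n$ is disjoint from $K$, so $Y\subset(f^{nN}_\omega)^{-1}(Y_n^*)$. Using \cond{Jac} and summing over the pieces, we obtain
\[
m(\Sigma(k_0,n))\le(N+1)^nC_1^{2n}\eps^{\gamma n/2}e^{sS_n}\prod_{i=1}^{nN}J(\omega_i)=e^{\chi n+o(n)} .
\]
This tends to $0$ by~\eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,(2)]
Propositions~\ref{prop:absorb} and~\ref{prop:onK} give~\eqref{eq:FPM}; the latter is applied at each time $n$ on the event $\{X_n\in K_i\}$. It remains to prove that $\pi_i\ll m$.

Let $\pi'$ be the absolutely continuous part of $\pi_i$. By \cond{Jac}, $\pi'P\ll m$. Since also $\pi'P\le\pi_i$, we get $\pi'P\le\pi'$. The total masses agree, so $\pi'P=\pi'$.

Suppose that $\pi'=0$. Then $\pi_i$ is carried by an $m$-null set, and for $\pi_i$-almost every $y$ all the $P^n(y,\cdot)$ are carried by the same set. This contradicts \cond{NS}. So $\pi'\ne0$, and uniqueness in Proposition~\ref{prop:onK} gives $\pi_i\ll m$.
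\end{proof}

\section{Examples and counterexamples: proof of Theorem~\ref{thm:C} and Proposition~\ref{prop:noise}}\label{s:ex}

\subsection{A common construction}
Let $T$ be the set of non-dyadic points of $(0,1)$, with the Lebesgue measure $p$. Fix integers $0\le n_1<n_2<\cdots$ and put
\[
w_j=\frac1{(j+1)(j+2)},\qquad g_j=w_j2^{-n_j},
\]
so that $\sum_{j\ge1}w_j=\frac12$. Let $D_j$ be the set of the $2^{n_j}$ odd multiples of $2^{-n_j-1}$ in $(0,1)$. These sets are disjoint. The increasing function
\[
a(t)=\frac t2+\sum_{j\ge1}g_j\,\#\big(D_j\cap[0,t)\big)
\]
maps $[0,1]$ into itself. At each $z\in D_j$ it jumps over the interval $(a(z),a(z)+g_j)$, which we call a \emph{gap of level $j$}. The complement $K$ of all the gaps is a Cantor set with $m(K)=\frac12$, and $a$ takes values in $K$.

Let $E_j$ be the union of the closed middle thirds of the gaps of level $j$. For $z\in D_j$, let $I_z$ be the open interval of length $2^{-n_j}$ centered at $z$. Define $a_j:T\to E_j$ by mapping each $I_z$ affinely and increasingly onto the interior of the middle third of the gap at $z$. For $t<t'$ in $T$,
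\begin{equation}\label{eq:expand}
a(t')-a(t)\ge\tfrac12(t'-t),\qquad a_j(t')-a_j(t)\ge\tfrac13w_j(t'-t).
\end{equation}
The interval $I_z$ contains no point of $D_i$ for $i<j$, and $2^{n_i-n_j}$ points of $D_i$ for $i\ge j$. So the oscillation of $a$ on $I_z$ is $2^{-n_j}(\frac12+\sum_{i\ge j}w_i)\le2^{-n_j}$, and
\begin{equation}\label{eq:close}
|a_j(t)-a(t)|\le2^{-n_j}\quad\text{for all }t\in T.
\end{equation}

Let $\phi_j$ be the continuous function that equals $1$ on $E_j$, vanishes outside the gaps of level $j$, and is affine on their outer thirds. It is $(3/g_j)$-Lipschitz.

Let $\beta(j,t)$ be positive integers with $\beta(j,t)\to\infty$ as $j\to\infty$ for each $t$. Assume that, for each $j$, the function $\beta(j,\cdot)$ is constant on each of at most two intervals covering $T$. Define
\[
f_t(x)=a(t)+\sum_{j\ge1}\big(a_{\beta(j,t)}(t)-a(t)\big)\phi_j(x).
\]
The terms have disjoint supports and tend to zero uniformly by~\eqref{eq:close}. So $f_t$ is a continuous map of $[0,1]$, equal to $a(t)$ on $K$ and to $a_{\beta(j,t)}(t)$ on $E_j$.

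Fix $x$. On each of at most two intervals, $t\mapsto f_t(x)$ is a fixed convex combination of $a$ and one of the $a_l$. By~\eqref{eq:expand}, it expands distances there by at least a positive constant. Hence $P(x,\cdot)\ll m$ for every $x$.

Consequently every stationary measure is absolutely continuous, and by Birkhoff's theorem every ergodic one is physical. Distinct measures have disjoint basins, so \cond{fpm} fails if there are infinitely many of them.

\subsection{Proof of Theorem~\ref{thm:C}\,(1): weaker moduli}
Take $\beta(j,t)=j$. Choose $u_j\in(0,1]$ with $\varpi(u)\ge6u/w_j$ for $u\le u_j$. Then choose the $n_j$ so that $2^{-n_j}\le\varpi(u_j)/2$.

Let $u=|x-y|>0$. At most two terms contribute to $f_t(x)-f_t(y)$. By~\eqref{eq:close}, the $j$-th term contributes at most $\min\{2^{-n_j},3u/w_j\}$. This is at most $\varpi(u)/2$, both when $u\le u_j$ and when $u>u_j$. So $f_t$ has the required modulus of continuity.

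For $x\in E_j$, the measure $P(x,\cdot)$ is the normalized Lebesgue measure on $E_j$. These measures are therefore stationary and ergodic, and they are distinct. \qed

\subsection{Proof of Theorem~\ref{thm:C}\,(3): contractions}
From now on, take $n_1=0$ and $n_{j+1}=n_j+\lceil\log_2(4/w_j)\rceil$, so that $n_{j+1}=O(j\log(j+1))$. By~\eqref{eq:close}, the $j$-th term of $f_t$ has Lipschitz constant at most
\begin{equation}\label{eq:slope}
\frac3{w_j}\,2^{n_j-n_{\beta(j,t)}}\le
\begin{cases}3/4&\text{if }\beta(j,t)>j,\\ 2^{n_{j+1}}&\text{in any case}.\end{cases}
\end{equation}
The supports are disjoint, so $\Lip(f_t)$ is at most the supremum of these constants.

Take $\beta(j,t)=j+1$. Every $f_t$ is then $\frac34$-Lipschitz. The law $\pi$ of $a(t)$ is stationary and carried by $K$. By contraction, it is the only stationary measure and the only physical measure. However, $f^n_\omega(E_1)\subset E_{n+1}$ for all $\omega$. So the time averages of $1_K$ vanish on $E_1$, although $m(E_1)>0$ and $\pi(K)=1$. Hence \cond{FPM} fails. \qed

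\subsection{Proof of Theorem~\ref{thm:C}\,(2): weaker moments}
Keep the same $n_j$. Write each $j\ge1$ as $j=2^k(2i+1)$ with $i,k\ge0$. Put $b_k=2^{k^2}+2$ and
\[
\beta(j,t)=\begin{cases}2^k&\text{if }t<2/(i+b_k),\\ 2^k(2i+3)&\text{otherwise}.\end{cases}
\]
The first case requires $i<2/t$ and $2^{k^2}<2/t$. For each $t$, it therefore occurs for finitely many $j$ only, and these satisfy $j\le t^{-1-o(1)}$ as $t\to0$. By~\eqref{eq:slope}, $f_t$ is Lipschitz and $\log^+\Lip(f_t)\le t^{-1-o(1)}$. All moments of order $\alpha<1$ are thus finite.

For each $k$, the set $Y_k=\bigcup_iE_{2^k(2i+1)}$ is mapped into itself. On $Y_k$, the index $i$ performs an irreducible Markov chain, which returns to $0$ with probability $2/(i+b_k)$ and otherwise moves to $i+1$. Since
\[
\prod_{l<i}\Big(1-\frac2{l+b_k}\Big)=\frac{(b_k-2)(b_k-1)}{(i+b_k-2)(i+b_k-1)}
\]
is summable in $i$, this chain has a unique stationary distribution $(v_i)$.

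On $E_{2^k(2i+1)}$, the measure $P(x,\cdot)$ is a probability $\nu_i$ that does not depend on $x$. It follows that $\sum_iv_i\nu_i$ is the unique stationary probability on $Y_k$, and so it is ergodic. The sets $Y_k$ are disjoint, which gives infinitely many physical measures. \qed

\subsection{Proof of Proposition~\ref{prop:noise}: one-sided conditioning}
Let $(\zeta_n)_{n\in\mathbb Z}$ be independent points of $\mathbb R/\mathbb Z$ with density $g(x)=1+\frac12\cos2\pi x$, and let $\omega_n=\zeta_n-\zeta_{n-1}$. This noise is stationary and $1$-dependent. The translates of $g$ are pairwise distinct.

The past $(\omega_j)_{j\le0}$ determines the points $\zeta_{-n}-\zeta_0$. Their empirical distribution converges almost surely to the one with density $g(\cdot+\zeta_0)$. So the past determines $\zeta_0$, and the conditional density of $\omega_1$ is $g(t+\zeta_0)$. In the same way, the future $(\omega_j)_{j\ge2}$ determines $\zeta_1$, and the conditional density of $\omega_1$ is $g(\zeta_1-t)$.

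Finally, $f^n_\omega(x)=x-\zeta_0+\zeta_n$. Almost surely, for all $x$, the empirical measures converge to the measure with density $g(\cdot-x+\zeta_0)$. Hence almost every fiber of any basin contains at most one point, and no measure is physical. \qed

\begin{thebibliography}{99}

\bibitem{Ara} V.~Ara\'ujo, \emph{Attractors and time averages for random maps}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 17 (2000), 307--369.

\bibitem{Arn} L.~Arnold, \emph{Random dynamical systems}, Springer, Berlin, 1998.

\bibitem{BM} P.~G. Barrientos and D.~Malicet, \emph{Mostly contracting random maps}, arXiv:2412.03729.

\bibitem{BMNNT} P.~G. Barrientos, D.~Malicet, F.~Nakamura, Y.~Nakano and H.~Toyokawa, \emph{Finitude of physical measures for Markovian random maps}, arXiv:2507.12736.

\bibitem{BNNT} P.~G. Barrientos, F.~Nakamura, Y.~Nakano and H.~Toyokawa, \emph{Finitude of physical measures for random maps}, arXiv:2209.08714.

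\bibitem{BT} M.~Bena\"im and O.~Tough, \emph{On invariant distributions of Feller Markov chains with applications to dynamical systems with random switching}, Probab. Theory Related Fields 192 (2025), 1283--1324.

\bibitem{Bre} L.~Breiman, \emph{The strong law of large numbers for a class of Markov chains}, Ann. Math. Statist. 31 (1960), 801--803.

\bibitem{BK} M.~Brin and Y.~Kifer, \emph{Dynamics of Markov chains and stable manifolds for random diffeomorphisms}, Ergodic Theory Dynam. Systems 7 (1987), 351--374.

\bibitem{Doob} J.~L. Doob, \emph{Stochastic processes}, Wiley, New York, 1953.

\bibitem{Hai} M.~Hairer, \emph{Ergodic properties of a class of non-Markovian processes}, in Trends in stochastic analysis, London Math. Soc. Lecture Note Ser. 353, Cambridge Univ. Press, 2009, 65--98; arXiv:0708.3338.

\bibitem{Hei} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, New York, 2001.

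\bibitem{KS1} S.~Kuksin and A.~Shirikyan, \emph{Mixing for dynamical systems driven by stationary noises}, arXiv:2502.11699.

\bibitem{KS2} S.~Kuksin and A.~Shirikyan, \emph{Markovian reduction and exponential mixing in total variation for random dynamical systems}, arXiv:2507.09707.

\bibitem{Mal} D.~Malicet, \emph{Random walks on $\mathrm{Homeo}(S^1)$}, Comm. Math. Phys. 356 (2017), 1083--1116.

\bibitem{NS} C.~M. Newman and L.~S. Schulman, \emph{Infinite clusters in percolation models}, J. Stat. Phys. 26 (1981), 613--628.

\bibitem{Pal} J.~Palis, \emph{A global view of dynamics and a conjecture on the denseness of finitude of attractors}, Ast\'erisque 261 (2000), 335--347.

\bibitem{Str} E.~Straube, \emph{On the existence of invariant, absolutely continuous measures}, Comm. Math. Phys. 81 (1981), 27--30.

\bibitem{TT} P.~Tuominen and R.~L. Tweedie, \emph{Markov chains with continuous components}, Proc. London Math. Soc. (3) 38 (1979), 89--114.

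\end{thebibliography}

\end{document}
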